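\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cons}[thm]{Construction}
\newtheorem{exa}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Bl}{Bl}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
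\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\awn}{\mathrm{awn}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\fpqc}{\mathrm{fpqc}}
\newcommand{\RG}{R\Gamma}
\newcommand{\Gahat}{\widehat{\GG}_a}
\newcommand{\DB}{\underline{\Omega}^0}

\begin{document}

\title{Flat Descent Modulo Nilpotents and the Du Bois Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of de Jong, the functor $A\mapsto A_{\red}$, which is the de Rham space of the affine line, is an fppf sheaf in characteristic zero. We show that it is not an fpqc sheaf, and we determine its fpqc cohomology in all degrees: it is the cohomology of the Du Bois complex. In particular, an affine variety is Du Bois if and only if the formal additive group has no fpqc cohomology on it. The proof shows that every $\QQ$-algebra has a faithfully flat extension whose reduced quotients, like perfect rings in characteristic $p$, agree with their $h$-cohomology. We also prove, in arbitrary characteristic, that every universal homeomorphism splits modulo nilpotents after a faithfully flat base change. This identifies the fpqc sheafification of the de Rham space of any scheme.
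\end{abstract}

\maketitle

\section{Introduction}\label{sn-intro}

In characteristic $p>0$, the functor $\OO_{\red}\colon A\mapsto A_{\red}$ does not satisfy flat descent, and the failure is well understood. Adjoining $p$th roots is faithfully flat, so every $\mathbb{F}_p$-algebra has a faithfully flat extension whose reduction is perfect. Hence the fpqc sheafification of $\OO_{\red}$ is the perfection. By a theorem of Gabber \cite[Theorem 3.3]{BST}, the perfection also computes the cohomology of the structure sheaf in Voevodsky's $h$-topology; see also \cite{BS}. Thus flat covers, taken modulo nilpotents, give the same cohomology as arbitrary $h$-covers.

In characteristic zero, the $h$-cohomology of the structure sheaf is the cohomology of the Du Bois complex $\DB$ of \cite{DB}, by work of Lee \cite{Lee} and of Huber and J\"order \cite{HJ}. The functor $\OO_{\red}$ is the de Rham space of the affine line, in the sense of Simpson \cite{Sim}. It is the quotient of $\GG_a$ by the formal additive group $\Gahat$. De Jong proved that $H^1_{\mathrm{fppf}}(A,\Gahat)=0$ for every $\QQ$-algebra $A$ \cite[Remark 2.2.18]{Bha}, so $\OO_{\red}$ is already an fppf sheaf. More generally, the de Rham space $X_{\dR}\colon A\mapsto X(A_{\red})$ of a scheme $X$ locally of finite type over a field of characteristic zero is an fppf sheaf \cite[Appendix A]{Rib}. So finitely presented flat covers give no analogue of the perfection. These results leave open whether the de Rham space is an fpqc sheaf, and what the fpqc cohomology of $\Gahat$ is. As far as we know, neither question has been answered before.

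We answer both questions here. For the fpqc topology, the picture in characteristic $p$ turns out to hold in characteristic zero as well. If $A$ is of finite type over a field of characteristic zero and $X=\Spec A$, we prove (Theorem \ref{thm-main}) that
\[
  \RG_{\fpqc}(A,\OO_{\red})\simeq \RG(X,\DB_X).
\]
Consequently (Corollary \ref{cor-Gahat}),
\[
  H^1_{\fpqc}(A,\Gahat)= A^{\sn}/A_{\red},\qquad H^{i+1}_{\fpqc}(A,\Gahat)= H^i(X,\DB_X)\quad(i\geq 1),
\]
where $A^{\sn}$ is the seminormalization. This describes Du Bois singularities using only flat ring maps and nilradicals. The theorem is deduced from the existence of enough analogues of perfect rings: every $\QQ$-algebra has a faithfully flat extension all of whose reduced quotients agree with their $h$-cohomology.

In degree zero we need no assumption on the characteristic. We prove that every ring has a faithfully flat extension whose reduced quotients are absolutely weakly normal, and that the fpqc sheafification of $X_{\dR}$ is $A\mapsto X(A^{\awn})$ for every scheme $X$ (Theorem \ref{thm-awn}). It follows that an fpqc sheaf which is insensitive to nilpotents is insensitive to all universal homeomorphisms (Corollary \ref{cor-uh}). Another consequence concerns the sheaf $\underline{\mathrm{Ext}}^1(\GG_a,\GG_m)$ in characteristic zero. For the fppf topology it is nonzero by an example of Gabber, and Ribeiro and Rosengarten computed it \cite{RR}. For the fpqc topology it vanishes (Corollary \ref{cor-ext}).

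The flat covers we need are not finitely presented, and all of them come from one construction. We solve the relevant equations up to nilpotents over the punctured spectrum of a graded polynomial ring, and then extend the solution flatly across the origin. The extension step is a graded form of the algebra modifications of Hochster and Huneke \cite{HH}. Its hypothesis is checked in Section \ref{sn-blowups} using ample vector bundles, as in Hartshorne's work on formal neighborhoods \cite{Har66,Har68}. An earlier instance of a linear system that behaves in this exceptional way in characteristic zero is Roberts's example in the theory of solid closure \cite{Rob}. In Section \ref{sn-DB} we divide a cohomology class by a small root of a function before killing it, a device familiar from almost mathematics \cite{GR}.

Section \ref{sn-prelim} fixes conventions and recalls the results that we quote. Section \ref{sn-flat} contains the extension theorem (Theorem \ref{thm-extension}). In Section \ref{sn-awn} we apply it to the cusp and prove the results in degree zero. In Section \ref{sn-blowups} we apply it to Koszul complexes in order to kill cohomology on blow-ups (Theorem \ref{thm-blowup}). The main theorem is proved in Section \ref{sn-DB}, and Section \ref{sn-questions} lists two questions.

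\section{Preliminaries}\label{sn-prelim}

All rings are commutative with identity. We write $\Gahat(A)=\Nil(A)$ and $\OO_{\red}(A)=A/\Nil(A)$. For graded modules, $M(n)_m=M_{n+m}$. Complexes are regarded as objects of the derived $\infty$-category, and $\fib$ denotes the homotopy fiber.

\subsection{Flat cohomology}\label{ssn-fpqc}
To define fpqc sheafification and cohomology, we fix an uncountable cardinal $\kappa$ and use rings of cardinality less than $\kappa$. The covers constructed below do not increase infinite cardinalities, so our results are independent of $\kappa$.

We will identify sheafifications in the following way. Suppose that every ring has a faithfully flat extension in some class $\mathcal{C}$. Let $F\to G$ be a map of presheaves that is an isomorphism on the rings in $\mathcal{C}$, and assume that $G$ satisfies fpqc descent. If $F$ and $G$ are presheaves of sets, the map is locally injective and locally surjective, so $G$ is the sheafification of $F$. If $F$ is an abelian presheaf and $G$ takes values in complexes in nonnegative degrees, the map is an isomorphism on cohomology sheaves, so $\RG_{\fpqc}(A,F)\simeq G(A)$.

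\begin{cons}\label{cons-tower}
Let $P_\alpha\to\Lambda_\alpha$ be a countable family of faithfully flat maps of countable rings, where each $P_\alpha$ is a polynomial ring in finitely many variables over $\ZZ$. If $A$ is a $\QQ$-algebra, we also allow polynomial rings over $\QQ$. Let $A_1$ be the tensor product over $A$ of the algebras $A\otimes_{P_\alpha}\Lambda_\alpha$, taken over all $\alpha$ and all homomorphisms $P_\alpha\to A$. Define $A_2$ from $A_1$ in the same way, and so on, and let $B=\varinjlim A_n$.

Then $B$ is faithfully flat over $A$, and $|B|\leq\max(|A|,\aleph_0)$. Every homomorphism $P_\alpha\to B$ extends to $\Lambda_\alpha$. Since $P_\alpha$ is a polynomial ring, every quotient of $B$ has the same extension property.
\end{cons}

\subsection{Seminormal and absolutely weakly normal rings}\label{ssn-awn}
A ring $C$ is \emph{seminormal} if it is reduced and, whenever $x,y\in C$ satisfy $y^2=x^3$, there is $b\in C$ with $b^2=x$ and $b^3=y$. Such a $b$ is unique. Every ring $A$ has a universal map $A\to A^{\sn}$ to a seminormal ring, and its formation commutes with filtered colimits. If $R\subseteq R[\theta]$ with $\theta^2,\theta^3\in R$, then every homomorphism from $R$ to a seminormal ring extends to $R[\theta]$. See \cite[Section 4]{Swa}.

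A seminormal ring $C$ is \emph{absolutely weakly normal} if, for every prime $p$ and all $x,y\in C$ with $p^px=y^p$, there is a unique $t\in C$ with $t^p=x$ and $pt=y$. Every ring $A$ has a universal map $A\to A^{\awn}$ to an absolutely weakly normal ring, and its formation commutes with localization. This map is a universal homeomorphism, and every universal homeomorphism $A\to A'$ admits an $A$-algebra map $A'\to A^{\awn}$. See \cite[Appendix B]{Ryd} and \cite[Tags 0EUL, 0EUR, 0EUS]{Stacks}. For $\QQ$-algebras $A^{\awn}=A^{\sn}$, and for $\mathbb{F}_p$-algebras $A^{\awn}$ is the perfection.

\subsection{The Du Bois complex}\label{ssn-DB}
Let $k$ be a field of characteristic zero. For a separated $k$-scheme $X$ of finite type, put $F(X)=\RG_h(X,\OO_h)$, where $\OO_h$ is the $h$-sheafification of $\OO$. We use the following facts; see \cite[Proposition 4.5 and Sections 6 and 7]{HJ} and \cite{Lee}.
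\begin{enumerate}
\item[(F1)] $F$ satisfies $h$-descent. In particular $F(X)\simeq F(X_{\red})$. If $Y\to X$ is proper and is an isomorphism outside a closed subscheme $Z\subseteq X$ with preimage $E$, then
\[\fib(F(X)\to F(Z))\simeq\fib(F(Y)\to F(E)).\]
\item[(F2)] $F(X)\simeq\RG(X,\DB_X)$. The natural map $\RG(X,\OO_X)\to F(X)$ is an isomorphism if $X$ is smooth, or is a simple normal crossings divisor in a smooth scheme.
\item[(F3)] $H^0F(\Spec A)=A^{\sn}$.
\end{enumerate}
The scheme $X$ is \emph{Du Bois} if $\OO_X\to\DB_X$ is an isomorphism.

For an arbitrary $k$-algebra $A$, we set $F(A)=\varinjlim F(\Spec A_\lambda)$, where the colimit is over the finite type $k$-algebras $A_\lambda$ mapping to $A$. Then $F$ commutes with filtered colimits, $F(A)\simeq F(A_{\red})$, and $H^0F(A)=A^{\sn}$. There is a natural map $A_{\red}\to F(A)$. The next lemma is standard; compare \cite{BS}.

\begin{lem}\label{lem-Fsheaf}
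The functor $F$ satisfies fpqc descent on $k$-algebras.
\end{lem}
\begin{proof}
It preserves finite products. Let $A\to B$ be faithfully flat, and write $B$ as a filtered colimit of finitely presented $A$-algebras $B_\lambda$. Each $A\to B_\lambda$ is universally subtrusive (a $v$-cover), because it is refined by $A\to B$. A finitely presented universally subtrusive map descends to a universally subtrusive map at a finite stage of any filtered colimit \cite[Theorem 6.4]{Ryd}. Hence $A\to B_\lambda$ is a base change of an $h$-cover of finite type $k$-algebras. The lemma now follows from (F1), since totalizations of complexes in nonnegative degrees commute with filtered colimits.
\end{proof}

For $f\in A$, we write $F(A,f)=\fib(F(A)\to F(A/fA))$. Suppose that $A$ is of finite type, that $Y\to\Spec A$ is proper and is an isomorphism over $D(f)$, and that $E\subseteq Y$ is a closed subscheme with support $V(f)$ and ideal sheaf $\cI_E$. By (F1) there is a map
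\begin{equation}\label{eq-rel}
  \RG(Y,\cI_E)\longrightarrow\fib(F(Y)\to F(E))\simeq F(A,f),
\end{equation}
functorial in $(A,Y,E)$. By (F2) it is an isomorphism when $Y$ is smooth and $E$ is a reduced simple normal crossings divisor.

\subsection{Koszul complexes}\label{ssn-Koszul}
Let $P$ be a polynomial ring in variables $x_1,\ldots,x_r$ of positive degrees. For $\sigma\subseteq\{1,\ldots,r\}$, put $x_\sigma=\prod_{l\in\sigma}x_l$. For $a\geq1$, the graded free modules
\[
  K_a^j=\bigoplus_{|\sigma|=j}P\cdot x_\sigma^{-a}
\]
form a subcomplex $(K_a^\bullet,d)$ of the augmented \v{C}ech complex of $x_1,\ldots,x_r$. It is the Koszul cochain complex of $x_1^a,\ldots,x_r^a$, so it becomes split exact after inverting any $x_l$. For a $P$-module $M$, the colimit over $a$ of $K_a^\bullet\otimes_PM$ is the augmented \v{C}ech complex of $M$.

\section{Flat Algebras from Punctured Spectra}\label{sn-flat}

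Throughout this section, either $D=\QQ$ and $r\geq2$, or $D=\ZZ$ and $r=2$. Let $P=D[x_1,\ldots,x_r]$, graded with $\deg x_l>0$. Put
\[
  \mm=(x_1,\ldots,x_r),\qquad U=\Spec P\setminus V(\mm),\qquad \delta=\sum_l\deg x_l .
\]
A \emph{graded sheaf} on $U$ is the quasi-coherent sheaf associated with a $\ZZ$-graded $P$-module, together with its grading.

\begin{defn}
A graded sheaf $\cM$ is \emph{negative} if it is flat over $\OO_U$ and
\[
  H^i(U,\cM\otimes_DK)_w=0
\]
for all $i\leq r-2$, all $w\leq0$, and every residue field $K$ of $D$. A graded sheaf of $\OO_U$-algebras $\cA$ is \emph{admissible} if its rings of sections on the $D(x_l)$ are countable and $\OO_U\to\cA$ is injective with negative cokernel.
\end{defn}

If $\cM$ is negative, then $H^i(U,\cM)_w$ also vanishes in the same range. For $D=\ZZ$, this is because only $i=0$ occurs and $\cM\subseteq\cM\otimes\QQ$. Our goal in this section is the following extension theorem.

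\begin{thm}\label{thm-extension}
Let $\cA$ be admissible. Then there is a homomorphism of graded $P$-algebras $\Gamma(U,\cA)\to\Lambda$ such that $\Lambda$ is countable and faithfully flat over $P$, and $\Lambda$ is generated as a $P$-module in degrees at most $\delta$.
\end{thm}

The proof rests on two lemmas. The first collects the formal properties of negative sheaves.

\begin{lem}\label{lem-negative}
\begin{enumerate}
\item Extensions, filtered colimits and direct summands of negative sheaves are negative.
\item If $0\to\cM\to\cM^0\to\cdots\to\cM^m\to0$ is exact and every $\cM^l$ is negative, then $\cM$ is negative.
\item If $n>0$, then $\OO_U(-n)$ is negative, and so is $\cA(-n)$ for every admissible $\cA$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is clear. In (2), all the kernels in the sequence are flat. The sequence therefore stays exact after tensoring with $K$, and $H^i(U,\cM\otimes K)$ is built from subquotients of the groups $H^{i-l}(U,\cM^l\otimes K)$. For (3), we have $H^0(U,\OO_U\otimes K)=P\otimes K$ and $H^i(U,\OO_U\otimes K)=0$ for $0<i<r-1$. This proves the first assertion, and the second follows because $\cA(-n)$ is an extension of $(\cA/\OO_U)(-n)$ by $\OO_U(-n)$.
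\end{proof}

\begin{lem}\label{lem-kill}
Let $\cA$ be admissible, and let $\xi\in H^i(U,\cA)_w$ with $i\geq1$ and $w>0$. Then there is an inclusion $\cA\subseteq\cA'$ of admissible algebras such that $\cA'/\cA$ is negative and $\xi$ maps to zero in $H^i(U,\cA')$.
\end{lem}
\begin{proof}
We may assume $i\leq r-1$. Let $S=\Gamma(U,\cA)$. Since $H^i(U,\cA)=H^{i+1}_\mm(S)$, the class $\xi$ is represented by a cocycle $h\in K_a^{i+1}\otimes S$ of degree $w$, for some $a$. Let $\cA'$ be obtained from $\cA$ by adjoining the coordinates of a universal solution $u\in K_a^i\otimes\cA'$ of degree $w$ to the equation $du=h$. Then $\xi$ maps to zero in $H^i(U,\cA')$.

Let $\cV$ be the kernel of $K_a^i(w)\to K_a^{i+1}(w)$ on $U$. It is a vector bundle. On each $D(x_l)$ the Koszul complex is split exact, so the equation $du=h$ has a homogeneous solution $u_0$ there. Translation by $u_0$ identifies $\cA'$ with $\cA\otimes\Sym(\cV^\vee)$ over $D(x_l)$. Hence the filtration of $\cA'$ by degree in $u$ has graded pieces $\cA\otimes\Sym^m(\cV^\vee)$ for $m\geq0$. By Lemma \ref{lem-negative}(1), it suffices to show that these are negative for $m\geq1$.

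On $U$ we have an exact sequence of vector bundles
\[
  0\to\cV^\vee\to K_a^{i-1}(w)^\vee\to\cdots\to K_a^0(w)^\vee\to0 .
\]
Since $w>0$, each term after the first is a direct sum of sheaves $\OO_U(-n)$ with $n>0$. Taking tensor powers, we see that $\cA\otimes(\cV^\vee)^{\otimes m}$ has a finite right resolution by direct sums of sheaves $\cA(-n)$ with $n>0$. It is negative by Lemma \ref{lem-negative}(2) and (3). Finally, $\Sym^m(\cV^\vee)$ is a direct summand of $(\cV^\vee)^{\otimes m}$. For $D=\QQ$ this holds by averaging. For $D=\ZZ$ we have $i=1$, so $\cV$ is a line bundle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-extension}]
The cohomology groups of an admissible algebra are countable. We apply Lemma \ref{lem-kill} successively to all homogeneous classes of positive degree in $\bigoplus_{i\geq1}H^i(U,\cA)$, take the union, and repeat this process countably many times. By Lemma \ref{lem-negative}(1), the result is admissible. So we may assume that
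\begin{equation}\label{eq-pos}
  H^i(U,\cA)_w=0\quad\text{for all $i\geq1$ and $w>0$.}
\end{equation}
Put $\Lambda=\Gamma(U,\cA)$ and $H=H^{r-1}(U,\cA)$. Since $\cA/\OO_U$ is negative, $\Lambda_0=D$ and $\Lambda_w=0$ for $w<0$. Negativity and \eqref{eq-pos} together give $H^i(U,\cA)=0$ for $0<i<r-1$. Therefore $\RG_\mm(\Lambda)\simeq H[-r]$, and $H$ lives in degrees at most $0$.

The module $H$ is flat over $D$. Only $D=\ZZ$ needs an argument. In that case the $p$-torsion of $H$ is the cokernel of $H^0(U,\cA)\to H^0(U,\cA/p)$. In degrees $w\leq0$ we have $H^0(U,\cA/p)_w=(P/p)_w$ by negativity, so this cokernel is zero. In positive degrees $H$ itself is zero.

Let $K_\bullet$ be the Koszul resolution of $D=P/\mm$. Then
\[
  K_\bullet\otimes\Lambda\simeq K_\bullet\otimes\RG_\mm(\Lambda)\simeq K_\bullet\otimes H[-r].
\]
The left side lies in nonpositive cohomological degrees and the right side in nonnegative ones. So both are concentrated in degree zero, and
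\[
  D\otimes^L_P\Lambda\simeq\Lambda/\mm\Lambda\cong(0:_H\mm)(-\delta).
\]
Thus $\Lambda/\mm\Lambda$ is flat over $D$ and vanishes in degrees greater than $\delta$. By the graded Nakayama lemma, $\Lambda$ is generated in degrees at most $\delta$.

Next we check flatness over $P$. Let $N$ be a $P$-module, and consider the triangle $\RG_\mm(N)\to N\to\RG(U,N)$. Each $\Lambda[1/x_\sigma]$ with $\sigma\neq\emptyset$ is flat over $P$, so the \v{C}ech complex shows that $\Lambda\otimes_P^L\RG(U,N)$ has no negative cohomology. Each $H^i_\mm(N)$ is a filtered union of iterated extensions of $P/\mm$-modules, so it has no higher Tor against $\Lambda$ by the previous paragraph. Hence $\Lambda\otimes^L_P\RG_\mm(N)$ has no negative cohomology either. It follows that $\Lambda\otimes_P^LN$ is concentrated in degree zero, so $\Lambda$ is flat.

The fibers of $\Lambda$ over $U$ are nonzero because $\cA/\OO_U$ is flat. The fibers over $V(\mm)$ are nonzero because the degree zero part of $\Lambda/\mm\Lambda$ is $D$. So $\Lambda$ is faithfully flat.
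\end{proof}

\section{Absolute Weak Normalization}\label{sn-awn}

In this section there is no restriction on the characteristic. We prove the following.

\begin{thm}\label{thm-awn}
Every ring $A$ has a faithfully flat extension $B$ all of whose reduced quotients are absolutely weakly normal. For every scheme $X$, the fpqc sheafification of $X_{\dR}\colon A\mapsto X(A_{\red})$ is $A\mapsto X(A^{\awn})$.
\end{thm}

The essential case is the cusp.

\begin{prop}\label{prop-cusp}
There is a countable faithfully flat $\ZZ[x,y]$-algebra $\Lambda$ with an element $b$ such that $b^2=x$ and $b^3=y$ in $(\Lambda/(y^2-x^3))_{\red}$.
\end{prop}
\begin{proof}
Grade $P=\ZZ[x,y]$ by $\deg x=2$ and $\deg y=3$, and put $G=y^2-x^3$. Let $b$ be a variable of degree $1$, and let
\[
  \cA=\OO_U\Big[\,b,\ \frac{(xb-y)^7}{G}\,\Big]\subseteq\OO_U[1/G][b].
\]
We have $U=D(G)\cup D(x)$. Over $D(G)$, the algebra $\cA$ is the polynomial ring in $b$. Over $D(x)$, it is generated by $c=b-y/x$ and $c^7/G$, so it is free with basis $c^m/G^{\lfloor m/7\rfloor}$ for $m\geq0$. Filter $\cA$ by the degree in $b$. On both open sets, the $m$th graded piece is freely generated by $b^m/G^{\lfloor m/7\rfloor}$. It is therefore isomorphic to $\OO_U(-n)$ with $n=m-6\lfloor m/7\rfloor$, and $n>0$ for $m\geq1$. So $\cA$ is admissible by Lemma \ref{lem-negative}.

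Let $\Lambda$ be given by Theorem \ref{thm-extension}. Then $(xb-y)^7\in G\Lambda$. Also $b^6\in(x,y)\Lambda$, because $\delta=5$. In $C=(\Lambda/G\Lambda)_{\red}$ we get $xb=y$, and hence
\[
  x^2(b^2-x)=0,\qquad (b^2-x)^3\in xC .
\]
It follows that $(b^2-x)^7=0$. So $b^2=x$ and $b^3=xb=y$ in $C$.
\end{proof}

\begin{lem}\label{lem-roots}
A seminormal ring $C$ in which every element has a $p$th root for every prime $p$ is absolutely weakly normal.
\end{lem}
\begin{proof}
Let $x,y\in C$ satisfy $p^px=y^p$, and choose $s\in C$ with $s^p=x$. This gives a homomorphism to $C$ from
\[
  R=\ZZ[x,y,s]/(y^p-p^px,\ s^p-x).
\]
The substitution $x=t^p$, $y=pt$ embeds $R$ in $R'=\ZZ[t,s]/(s^p-t^p)$, since $R$ is torsion-free and the map is an isomorphism after tensoring with $\QQ$. Put $\theta=t-s$, so that $R'=R[\theta]$. We have $p^{p-1}R'\subseteq R$ and $\theta^p\in pR'$. Thus $\theta^m\in R$ for all $m\geq p(p-1)$. Adjoining the remaining powers of $\theta$ in decreasing order, we pass from $R$ to $R'$ by finitely many steps, each of which adjoins an element whose square and cube are already present. So $R\to C$ extends to $R'$, and the image of $t$ satisfies $t^p=x$ and $pt=y$.

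If $t'$ is another solution, then $p(t-t')=0$ and $(t-t')^p\in pC$. So $(t-t')^{p+1}=0$ and $t=t'$.
\end{proof}

The next lemma is a form of Rydh's descent results \cite{Ryd}. We include the short proof.

\begin{lem}\label{lem-awnsheaf}
For every scheme $X$, the functor $A\mapsto X(A^{\awn})$ is an fpqc sheaf.
\end{lem}
\begin{proof}
The functor is a Zariski sheaf. Let $A\to B$ be faithfully flat. We first show that $A^{\awn}$ is the equalizer of $B^{\awn}\rightrightarrows(B\otimes_AB)^{\awn}$. It injects into $B^{\awn}$, because it is reduced and the map on spectra is surjective.

Let $b$ be in the equalizer. Every geometric point of $\Spec B$ lifts uniquely to $\Spec B^{\awn}$, so $b$ has a value at that point. This value depends only on the induced geometric point of $\Spec A$. Let $Z\subseteq\mathbb{A}^1_B$ be the image of the graph of $b$; it is closed since $B^{\awn}$ is integral over $B$. Then $Z$ is a union of fibers of the quotient map $\mathbb{A}^1_B\to\mathbb{A}^1_A$, so it is the preimage of a reduced closed subscheme $Z_0\subseteq\mathbb{A}^1_A$. The map $Z_0\to\Spec A$ becomes a universal homeomorphism after base change to $B$, so it is a universal homeomorphism. Hence $\Spec A^{\awn}\to\Spec A$ factors through $Z_0$. The resulting element of $A^{\awn}$ has the same values as $b$ at all geometric points, so it maps to $b$.

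This proves the lemma for affine $X$. In general, a descent datum determines a continuous map $\Spec A\to X$, because $\Spec B\to\Spec A$ is a quotient map. Localizing on $\Spec A$ reduces us to the affine case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-awn}]
Apply Construction \ref{cons-tower} to the map $\ZZ[x,y]\to\Lambda$ of Proposition \ref{prop-cusp} and to the maps $\ZZ[x]\to\ZZ[x^{1/n}]$ for $n\geq1$. Every reduced quotient of the resulting ring $B$ is seminormal and has all roots. It is absolutely weakly normal by Lemma \ref{lem-roots}. In particular $B_{\red}=B^{\awn}$, so $X(B_{\red})=X(B^{\awn})$. The second assertion follows from Lemma \ref{lem-awnsheaf} and Section \ref{ssn-fpqc}.
\end{proof}

\begin{rmk}
For the cusp $A=\QQ[t^2,t^3]$ we have $A_{\red}\neq A^{\awn}=\QQ[t]$. So the de Rham space of the affine line is not an fpqc sheaf in characteristic zero. In view of de Jong's theorem, the algebra $A\otimes_{\ZZ[x,y]}\Lambda$ is not a filtered colimit of finitely presented faithfully flat $A$-algebras.
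\end{rmk}

\begin{cor}\label{cor-uh}
Let $A\to A'$ be a universal homeomorphism.
\begin{enumerate}
\item There are a faithfully flat $A$-algebra $B$ and an $A$-algebra map $A'\to B_{\red}$.
\item Let $G$ be an fpqc sheaf of sets, spaces or complexes on rings, such that $G(T)\to G(T_{\red})$ is an isomorphism for every ring $T$. Then $G(A)\to G(A')$ is an isomorphism.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), take $B$ as in Theorem \ref{thm-awn} and use $A'\to A^{\awn}\to B_{\red}$. For (2), let $T$ be any $B$-algebra. By (1), the universal homeomorphism $T_{\red}\to T_{\red}\otimes_AA'$ has a retraction. The kernel of the retraction is a nil ideal, so $(T\otimes_AA')_{\red}=T_{\red}$. Hence $G(T)\simeq G(T\otimes_AA')$. Apply this to the terms of the \v{C}ech nerve of $A\to B$ and use descent.
\end{proof}

\begin{cor}\label{cor-ext}
Every extension of $\GG_a$ by $\GG_m$ over a $\QQ$-algebra splits after a faithfully flat base change. Thus the fpqc sheaf $\underline{\mathrm{Ext}}^1(\GG_a,\GG_m)$ vanishes in characteristic zero.
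\end{cor}
\begin{proof}
Such an extension is a $\GG_m$-torsor over $\GG_a$, so the fppf and fpqc notions of extension agree. By \cite[Theorem C]{RR}, the fppf sheaf $\underline{\mathrm{Ext}}^1(\GG_a,\GG_m)$ has no nonzero sections over a $\QQ$-algebra whose reduction is seminormal. Theorem \ref{thm-awn} provides a faithfully flat extension of this kind.
\end{proof}

\section{Cohomology of Blow-ups}\label{sn-blowups}

We now work in characteristic zero. Let $r\geq2$ and $P=\QQ[g_1,\ldots,g_r]$, with $\deg g_l=1$. We keep the notation $\mm$, $U$ and $K_a^\bullet$ for this ring. For a $P$-algebra $C$, put $I=\mm C$ and $\Bl_IC=\Proj\bigoplus_nI^nT^n$. On this scheme, $\OO(n)$ is the ideal sheaf generated by $I^n$. The aim of this section is the following uniform vanishing statement.

\begin{thm}\label{thm-blowup}
There is a countable faithfully flat $P$-algebra $\Lambda_r$ such that, for every reduced $\Lambda_r$-algebra $C$ and every $i\geq1$, the map
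\[
  H^i(\Bl_IC,\OO(r+1))\longrightarrow H^i(\Bl_IC,\OO(1))
\]
induced by the inclusion of ideal sheaves is zero.
\end{thm}

We first give a criterion for a linear system over $P$ to be solvable modulo nilpotents in a faithfully flat algebra.

\begin{lem}\label{lem-ample}
Let $E_2\xrightarrow{\Psi}E_1\xrightarrow{\Phi}E_0$ be a complex of finitely generated graded free $P$-modules, and let $\varepsilon\in E_0$ have degree zero. Assume that:
\begin{enumerate}
\item $E_1$ and $E_2$ are direct sums of modules $P(n)$ with $n>0$;
\item on the fiber at every point of $U$, the complex is exact at $E_1$ and $\varepsilon$ lies in the image of $\Phi$.
\end{enumerate}
Then there are a countable graded faithfully flat $P$-algebra $\Lambda$, generated as a $P$-module in degrees at most $r$, and an element $u\in E_1\otimes\Lambda$ of degree zero, such that all coordinates of $\Phi(u)-\varepsilon$ are nilpotent.
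\end{lem}
\begin{proof}
We may assume $E_1\neq0$. We identify graded sheaves on $U$ with quasi-coherent sheaves on $X=\mathbb{P}^{r-1}_\QQ$, so that the degree $w$ part of $H^i(U,\cM)$ becomes $H^i(X,\cM(w))$. Let $\cE_l$ be the bundle associated with $E_l$.

The ranks of $\Psi$ and $\Phi$ are lower semicontinuous and have constant sum, so both are constant. Hence $\cV=\ker\Phi=\operatorname{im}\Psi$ is a subbundle of $\cE_1$, and $\cN=\operatorname{im}\Phi$ is a subbundle of $\cE_0$. Moreover $\varepsilon$ is a section of $\cN$. The bundle $\cW=\cN\oplus\cV$ is a quotient of $\cE_1\oplus\cE_2$, so it is ample. By the cohomological characterization of ample bundles \cite[Proposition 3.3]{Har66}, there is $n\geq1$ such that $H^q(X,(\Sym^m\cW)(-r-q))=0$ for all $q\geq1$ and $m\geq n$. In other words, $\Sym^m\cW$ is $(-r)$-regular in the sense of Castelnuovo and Mumford. It follows that $H^q(X,(\Sym^m\cW)(-r-w))=0$ for $q\geq1$, $w\leq0$ and $m\geq n$. In characteristic zero we have $(\Sym^m\cW)^\vee\cong\Sym^m(\cW^\vee)$. So Serre duality shows that
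\begin{equation}\label{eq-symneg}
  \Sym^m(\cW^\vee)\text{ is negative for all }m\geq n.
\end{equation}

Let $u$ be the tautological section of $\cE_1\otimes\Sym(\cE_1^\vee)$. Let $\cI\subseteq\Sym(\cE_1^\vee)$ be the ideal generated by the coordinates of $\Phi(u)-\varepsilon$, and put
\[
  \cA=\Sym(\cE_1^\vee)/\cI^n .
\]
Locally we can choose $u_0$ with $\Phi(u_0)=\varepsilon$. Translation by $u_0$ carries $\cI$ to the ideal generated by $\cN^\vee\subseteq\cE_1^\vee$. It preserves the filtration by degree in $u$ and acts trivially on the associated graded algebra. So the associated graded algebra of $\cA$ is $\Sym(\cE_1^\vee)/(\cN^\vee)^n$.

For $1\leq m<n$, its $m$th piece is $\Sym^m(\cE_1^\vee)$. This is a direct sum of line bundles of negative degree, so it is negative. For $m\geq n$, the $m$th piece has a finite filtration with quotients
\[
  \Sym^l(\cN^\vee)\otimes\Sym^{m-l}(\cV^\vee),\qquad0\leq l<n .
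\]
These are direct summands of $\Sym^m(\cW^\vee)$, so they are negative by \eqref{eq-symneg}. Thus $\cA$ is admissible. The coordinates of $u$ lie in $\Gamma(U,\cA)$, and the coordinates of $\Phi(u)-\varepsilon$ have vanishing $n$th powers there. Now apply Theorem \ref{thm-extension}.
\end{proof}

We apply this criterion to the equation for a homotopy between two Koszul complexes. Fix $a\geq1$ and $2\leq j\leq r$, and let $\varphi\colon K_a^\bullet\to K_{4a}^\bullet$ be the inclusion. Let $L$ be the graded free $P$-module on a basis of the degree $r+1$ part of $K_a^j$. The natural map $\iota\colon L\to K_a^j$ has image $\mm^{ja+r+1}K_a^j$.

\begin{lem}\label{lem-homotopy}
There are a countable faithfully flat $P$-algebra $\Lambda_{j,a}$ and $\Lambda_{j,a}$-linear maps
\[
  t\colon L\otimes\Lambda_{j,a}\to K_{4a}^{j-1}\otimes\Lambda_{j,a},\qquad
  s\colon K_a^{j+1}\otimes\Lambda_{j,a}\to K_{4a}^j\otimes\Lambda_{j,a}
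\]
such that the matrix entries of $t$ lie in $\mm^{4a(j-1)+1}\Lambda_{j,a}$ and those of $\varphi\iota-dt-sd\iota$ are nilpotent.
\end{lem}
\begin{proof}
Put
\begin{align*}
  E_0&=\Hom(L,K_{4a}^j),\\
  E_1&=\Hom(L,K_{4a}^{j-1})\oplus\Hom(K_a^{j+1},K_{4a}^j),\\
  E_2&=\Hom(L,K_{4a}^{j-2})\oplus\Hom(K_a^{j+1},K_{4a}^{j-1})\oplus\Hom(K_a^{j+2},K_{4a}^j),
\end{align*}
and define
\[
  \Phi(t,s)=dt+sd\iota,\qquad\Psi(\tau,\sigma,\rho)=(d\tau-\sigma d\iota,\ d\sigma+\rho d),\qquad\varepsilon=\varphi\iota .
\]
Then $\Phi\Psi=0$. The two summands of $E_1$ are direct sums of copies of $P(n)$ with $n=r+1+4a(j-1)$ and $n=(3j-1)a$, respectively. For the three summands of $E_2$, the values of $n$ are $r+1+4a(j-2)$, $(3j-5)a$ and $(3j-2)a$. All five numbers are positive because $j\geq2$.

Now pass to the fiber at a point of $U$. There both Koszul complexes are exact complexes of vector spaces, and $\iota$ is surjective. The chain map $\varphi$ is null-homotopic, so $\varepsilon$ lies in the image of $\Phi$. Suppose that $dt+sd\iota=0$. Then $s$ maps $d(K_a^j)$ into $d(K_{4a}^{j-1})$, so we can choose $\sigma$ with $d\sigma=s$ on $d(K_a^j)$. The map $s-d\sigma$ vanishes on the kernel of $d\colon K_a^{j+1}\to K_a^{j+2}$, so it equals $\rho d$ for some $\rho$. Also $d(t+\sigma d\iota)=dt+sd\iota=0$, so $t+\sigma d\iota=d\tau$ for some $\tau$. Thus $(t,s)=\Psi(\tau,\sigma,\rho)$.

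Lemma \ref{lem-ample} now gives $\Lambda_{j,a}$ and $u=(t,s)$. The entries of $t$ are homogeneous of degree $r+1+4a(j-1)$. Since $\Lambda_{j,a}$ is generated over $P$ in degrees at most $r$, they lie in $\mm^{4a(j-1)+1}\Lambda_{j,a}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-blowup}]
Let $\Lambda_r$ be the tensor product over $P$ of all the algebras $\Lambda_{j,a}$. Let $C$ be a reduced $\Lambda_r$-algebra, and put $j=i+1$. We compute cohomology using the cover of $\Bl_IC$ by the $r$ affine charts $D_+(g_lT)$. In particular, we may assume $j\leq r$.

A class in $H^i(\Bl_IC,\OO(r+1))$ is represented by a \v{C}ech cocycle with components
\[
  \frac{h_\sigma T^{ja+r+1}}{(g_\sigma T^j)^a},\qquad h_\sigma\in I^{ja+r+1},\quad|\sigma|=j .
\]
After increasing $a$, we may assume that the cocycle condition holds in the Rees algebra itself. This says that $h=\sum h_\sigma g_\sigma^{-a}$ is a cocycle in $K_a^j\otimes C$. The condition on the $h_\sigma$ gives $h=\iota(h')$ for some $h'\in L\otimes C$. Since $C$ is reduced, $\varphi\iota=dt+sd\iota$ holds over $C$. Hence $\varphi(h)=d(th')$.

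Write $th'=\sum v_\tau g_\tau^{-4a}$, where $|\tau|=j-1\geq1$. By Lemma \ref{lem-homotopy} we have $v_\tau\in I^{4a(j-1)+1}$. So the fractions $v_\tau T^{4a(j-1)+1}/(g_\tau T^{j-1})^{4a}$ form a \v{C}ech cochain with values in $\OO(1)$. Its coboundary is the image of the given cocycle.
\end{proof}

\section{The Du Bois Complex}\label{sn-DB}

Let $k$ be a field of characteristic zero, and let $F$ be as in Section \ref{ssn-DB}. We can now state the main theorem.

\begin{thm}\label{thm-main}
Every $k$-algebra $A$ has a faithfully flat extension $B$ such that $C\to F(C)$ is an isomorphism for every reduced quotient $C$ of $B$. Consequently, there is a natural isomorphism
\[
  \RG_{\fpqc}(A,\OO_{\red})\simeq F(A).
\]
If $A$ is of finite type over $k$ and $X=\Spec A$, this complex is $\RG(X,\DB_X)$.
\end{thm}

Let $\mathcal{C}$ be the class of reduced $k$-algebras $C$ with the following two properties:
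\begin{enumerate}
\item[(a)] every element of $C$ has an $n$th root for every $n\geq1$;
\item[(b)] for every $r\geq2$, every homomorphism $\QQ[g_1,\ldots,g_r]\to C$ extends to $\Lambda_r$.
\end{enumerate}
A reduced quotient of a ring in $\mathcal{C}$ is again in $\mathcal{C}$. We show that the rings in $\mathcal{C}$ have no higher $h$-cohomology, beginning with relative classes.

\begin{lem}\label{lem-relative}
Let $A$ be a $k$-algebra of finite type, and let $f\in A$ be such that $A[1/f]$ is smooth over $k$. For every homomorphism $A\to C$ with $C\in\mathcal{C}$ and every $i\geq1$, the map $H^iF(A,f)\to H^iF(C,f)$ is zero.
\end{lem}
\begin{proof}
By resolution of singularities, applied to the closure of $D(f)$, there is a proper map $Y\to\Spec A$ with the following properties: it is an isomorphism over $D(f)$, the scheme $Y$ is smooth, and $f$ defines a divisor on $Y$ whose reduction $E$ has simple normal crossings. By \eqref{eq-rel}, $\RG(Y,\OO_Y(-E))\simeq F(A,f)$.

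Choose $M\geq1$ with $\OO_Y(-ME)\subseteq f\OO_Y$. Let $A'=A[\pi]/(\pi^M-f)$, and extend $A\to C$ to $A'$ using (a). The scheme $Y_1=Y\times_AA'$ is finite flat over $Y$, so $f$ is a nonzerodivisor on it. If $e$ is a local equation of $E$, then $(e/\pi)^M\in\OO_Y$. Thus the elements $e/\pi$ generate a finite $\OO_{Y_1}$-subalgebra of $\OO_{Y_1}[1/f]$. Let $Y'$ be its relative spectrum. Then $Y'\to\Spec A'$ is proper and is an isomorphism over $D(f)$, and
\begin{equation}\label{eq-divide}
  \OO_Y(-E)\cdot\OO_{Y'}\subseteq\pi\OO_{Y'} .
\end{equation}
A proper map which is an isomorphism over a quasi-compact open set is dominated by a blow-up with center disjoint from that set \cite[Tag 081T]{Stacks}. So $Y'$ is dominated by the blow-up of an ideal $J\subseteq A'$ with $V(J)\subseteq V(f)$. Replacing $J$ by $\pi J$, we may assume that $V(J)=V(f)$. Write $J=(f_1,\ldots,f_r)$ with $r\geq2$ and $f_1=\pi^N$ for some $N\geq1$.

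By (a), there are $g_1,\ldots,g_r\in C$ with
\[
  g_1^{r+1}=\pi,\qquad g_l^{(r+1)N}=f_l\quad(1\leq l\leq r).
\]
Let $A''$ be a finitely generated $k$-subalgebra of $C$ containing the $g_l$ and the image of $A'$. Let $Y''$ be the blow-up of $(g_1,\ldots,g_r)A''$. The ideal $J\OO_{Y''}=\OO_{Y''}((r+1)N)$ is invertible. So we obtain maps $Y''\to\Bl_JA'\to Y'\to Y$ over $\Spec A$. By \eqref{eq-divide} and the choice of $g_1$,
\[
  \OO_Y(-E)\cdot\OO_{Y''}\subseteq g_1^{r+1}\OO_{Y''}\subseteq\OO_{Y''}(r+1)\subseteq\OO_{Y''}(1).
\]
The ideal $\OO_{Y''}(1)$ defines a subscheme with support $V(f)$, and $Y''\to\Spec A''$ is an isomorphism over $D(f)$. By the functoriality of \eqref{eq-rel}, the map $H^iF(A,f)\to H^iF(A'',f)$ factors as
\[
  H^i(Y,\OO_Y(-E))\to H^i(Y'',\OO(r+1))\to H^i(Y'',\OO(1))\to H^iF(A'',f).
\]
Now take the colimit over all $A''$. The Rees algebra of $(g_1,\ldots,g_r)C$ is the union of the Rees algebras over the rings $A''$. So the middle arrow becomes the map in Theorem \ref{thm-blowup}, which is zero by (b). The last term becomes $H^iF(C,f)$.
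\end{proof}

\begin{prop}\label{prop-acyclic}
If $C\in\mathcal{C}$, then $H^iF(C)=0$ for all $i\geq1$.
\end{prop}
\begin{proof}
It suffices to show that $H^iF(A)\to H^iF(C)$ is zero for every finite type $k$-algebra $A$ and every homomorphism $A\to C$ with $C\in\mathcal{C}$. We use induction on $\dim A$, starting with the zero ring. We may assume that $A$ is reduced. Choose a nonzerodivisor $f\in A$ such that $A[1/f]$ is smooth, and let $\xi\in H^iF(A)$.

The inductive hypothesis applies to $A/fA\to(C/fC)_{\red}$, so $\xi$ maps to zero in $H^iF(C/fC)$. Since $F$ commutes with filtered colimits, $\xi$ already maps to zero over some algebra
\[
  \overline{A}=A[z_1,\ldots,z_n]/(f,q_1,\ldots,q_m)
\]
with an $A$-algebra map to $C/fC$. Lift the images of the $z_l$ to $C$. Then each $q_l(z)$ lies in $fC$. We therefore obtain an $A$-algebra map to $C$ from
\[
  A_1=A[z_1,\ldots,z_n,w_1,\ldots,w_m]/(q_1-fw_1,\ldots,q_m-fw_m).
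\]
The ring $A_1[1/f]=A[1/f][z_1,\ldots,z_n]$ is smooth. Moreover $A_1/fA_1$ is an $\overline{A}$-algebra, so the image of $\xi$ in $H^iF(A_1)$ lifts to $H^iF(A_1,f)$. By Lemma \ref{lem-relative}, this lift maps to zero in $H^iF(C,f)$. Hence $\xi$ maps to zero in $H^iF(C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Apply Construction \ref{cons-tower} to the maps $\ZZ[x]\to\ZZ[x^{1/n}]$, the map of Proposition \ref{prop-cusp}, and the maps $\QQ[g_1,\ldots,g_r]\to\Lambda_r$. Every reduced quotient $C$ of the resulting ring $B$ is seminormal and belongs to $\mathcal{C}$. So $H^0F(C)=C$, and the higher cohomology vanishes by Proposition \ref{prop-acyclic}. In particular $B_{\red}\simeq F(B)$. The second assertion follows from Lemma \ref{lem-Fsheaf} and Section \ref{ssn-fpqc}, and the last one is (F2).
\end{proof}

\begin{cor}\label{cor-Gahat}
For every $k$-algebra $A$, we have $\RG_{\fpqc}(A,\Gahat)\simeq\fib(A\to F(A))$. Thus
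\[
  H^1_{\fpqc}(A,\Gahat)=A^{\sn}/A_{\red},\qquad H^{i+1}_{\fpqc}(A,\Gahat)=H^iF(A)\quad(i\geq1).
\]
If $A$ is of finite type over $k$, then $\Spec A$ is Du Bois if and only if $H^i_{\fpqc}(A,\Gahat)=0$ for all $i\geq0$.
\end{cor}
\begin{proof}
Use the exact sequence of presheaves $0\to\Gahat\to\OO\to\OO_{\red}\to0$, the equality $\RG_{\fpqc}(A,\OO)=A$, and Theorem \ref{thm-main}.
\end{proof}

\begin{exa}
For the cusp $A=k[t^2,t^3]$, the group $H^1_{\fpqc}(A,\Gahat)$ is one-dimensional. For higher degrees, let $V\subseteq\mathbb{P}^{n+1}_k$ be a smooth hypersurface of dimension $n\geq1$ and degree $e$, with homogeneous coordinate ring $A$. Blowing up the vertex and using (F1) and (F2), we find
\[
  H^{n+1}_{\fpqc}(A,\Gahat)\cong\bigoplus_{m>0}H^n(V,\OO_V(m)).
\]
This group is nonzero exactly when $e\geq n+3$. So in every positive degree, $\Gahat$ has nonzero fpqc cohomology on some affine hypersurface.
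\end{exa}

\section{Questions}\label{sn-questions}

\subsection{Mixed characteristic}
Theorem \ref{thm-awn} holds over $\ZZ$. Theorem \ref{thm-main} holds over $\QQ$, and its analogue over $\mathbb{F}_p$ follows from Gabber's theorem. Our proof of Theorem \ref{thm-main} uses characteristic zero for symmetric powers and for resolution of singularities, and we do not know whether the statement extends to all rings.

\begin{ques}
Is $\RG_{\fpqc}(A,\OO_{\red})\simeq\RG_h(\Spec A,\OO_h)$ for every finitely generated $\ZZ$-algebra $A$?
\end{ques}

\subsection{Differential forms}
The complex $\DB$ is the first of the Du Bois complexes $\underline{\Omega}^q$, all of which are computed by the $h$-topology \cite{HJ}.

\begin{ques}
Let $A$ be of finite type over $k$ and let $q>0$. Is the fpqc cohomology over $A$ of the presheaf $T\mapsto\Omega^q_{T_{\red}/k}$ equal to $\RG(\Spec A,\underline{\Omega}^q)$?
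\end{ques}

\begin{thebibliography}{Har68}

\bibitem[Bha22]{Bha}
B. Bhatt, \emph{Prismatic $F$-gauges}, lecture notes, Princeton University, 2022.

\bibitem[BS17]{BS}
B. Bhatt and P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017), 329--423.

\bibitem[BST17]{BST}
B. Bhatt, K. Schwede and S. Takagi, \emph{The weak ordinarity conjecture and $F$-singularities}, Adv. Stud. Pure Math. \textbf{74} (2017), 11--39.

\bibitem[DB81]{DB}
P. Du Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France \textbf{109} (1981), 41--81.

\bibitem[GR03]{GR}
O. Gabber and L. Ramero, \emph{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.

\bibitem[Har66]{Har66}
R. Hartshorne, \emph{Ample vector bundles}, Publ. Math. IH\'ES \textbf{29} (1966), 63--94.

\bibitem[Har68]{Har68}
R. Hartshorne, \emph{Cohomological dimension of algebraic varieties}, Ann. of Math. \textbf{88} (1968), 403--450.

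\bibitem[HH95]{HH}
M. Hochster and C. Huneke, \emph{Applications of the existence of big Cohen--Macaulay algebras}, Adv. Math. \textbf{113} (1995), 45--117.

\bibitem[HJ14]{HJ}
A. Huber and C. J\"order, \emph{Differential forms in the h-topology}, Algebr. Geom. \textbf{1} (2014), 449--478.

\bibitem[Lee09]{Lee}
B. Lee, \emph{Local acyclic fibrations and the de Rham complex}, Homology Homotopy Appl. \textbf{11} (2009), 115--140.

\bibitem[Rib26]{Rib}
G. Ribeiro, \emph{A moduli space of character sheaves}, arXiv:2602.02664.

\bibitem[RR25]{RR}
G. Ribeiro and Z. Rosengarten, \emph{Extensions of abelian schemes and the additive group}, arXiv:2506.17393.

\bibitem[Rob94]{Rob}
P. Roberts, \emph{A computation of local cohomology}, Contemp. Math. \textbf{159} (1994), 351--356.

\bibitem[Ryd10]{Ryd}
D. Rydh, \emph{Submersions and effective descent of \'etale morphisms}, Bull. Soc. Math. France \textbf{138} (2010), 181--230.

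\bibitem[Sim96]{Sim}
C. Simpson, \emph{Homotopy over the complex numbers and generalized de Rham cohomology}, in Moduli of vector bundles, Lecture Notes in Pure and Appl. Math. 179, Dekker, 1996, 229--263.

\bibitem[Stacks]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Swa80]{Swa}
R. G. Swan, \emph{On seminormality}, J. Algebra \textbf{67} (1980), 210--229.

\end{thebibliography}

\end{document}
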